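\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\pr}{\partial}
\newcommand{\QA}{Q^{\mathrm A}}
\newcommand{\QS}{Q^{\mathrm S}}
\newcommand{\QD}{Q^{\mathrm D}}

\title[Minimal surfaces of low index]{Minimal surfaces in the three-sphere and in spherical caps: Low index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Yau's first eigenvalue conjecture for closed embedded minimal surfaces in $\mathbb S^3$ of Morse index at most eight. We also prove the Fraser--Li conjecture, and its analogue in every spherical cap up to the hemisphere, for embedded free boundary minimal surfaces of index at most five. No symmetry or topological assumption is made. Both results come from an identity which writes a Dirac energy as the second variation of area plus squares. We give applications to the classification of minimal surfaces of low index.
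\end{abstract}
\maketitle

\section{Introduction}

Naff and Zhu \cite{NZ25} placed free boundary minimal surfaces (FBMS) in the caps $B_R\subset\mathbb S^3$ in a single family. It runs from the Euclidean unit ball at $R=0$ to closed, reflection-symmetric surfaces in $\mathbb S^3$ at $R=\frac\pi2$. Their central question, the uniqueness of embedded annuli, has since been answered by Chodosh--Gianocca \cite{CG26} for $R=0$ and by Parise--Zhu \cite{PZ26} for the ball and the caps. Zhao \cite{Zh26} has given a spinorial proof for $R=0$.

Each of these proofs shows that the coordinate functions are \emph{first} eigenfunctions. For arbitrary topology, this property is Yau's conjecture in the closed case and the Fraser--Li conjecture \cite{FL14} in the ball. It is known for closed tori \cite{Br13}, for FBMS of genus zero \cite{CG26}, and under various symmetry assumptions \cite{CS09,KM24}. Here we prove it under a bound on the Morse index alone.

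\begin{theorem}\label{thm:closed}
Let $\Sigma\subset\mathbb S^3$ be a closed embedded minimal surface of Morse index at most $8$. Then $\lambda_1(\Sigma)=2$, and the first eigenspace is spanned by the coordinate functions.
\end{theorem}

For FBMS the conclusion is expressed by the form $\QS$ of \cite{NZ25}, which we recall in Section \ref{sec:forms}. When $R=0$, the statement $\ind(\QS)=1$ means that the first nonzero Steklov eigenvalue is $1$.

\begin{theorem}\label{thm:fb}
Let $R\in[0,\frac\pi2]$, and let $\Sigma$ be a compact, connected, embedded FBMS contained in $B_R$, where $B_0$ denotes the Euclidean unit ball. If $\Sigma$ has Morse index at most $5$, then $\ind(\QS)=1$.
\end{theorem}

Theorem \ref{thm:closed} was known up to index $6$. In that range Urbano \cite{Ur90} and Carlotto \cite{Ca26} showed that the equator and the Clifford torus are the only examples (see also \cite{CW24}). Theorem \ref{thm:fb} was known up to index $4$, by Devyver \cite{De19} and Tran \cite{Tr20} in the ball; for caps see \cite{Me23,Zhu25}. The new ranges reach the first examples of higher topology. These are Lawson's genus two surface $\xi_{2,1}$, of index $7$ \cite{KW20}, and genus one FBMS of index $5$ \cite{KS26}.

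The proofs pass through a third quadratic form $\QD$, defined on spinors (Definition \ref{def:QD}). On a closed surface its index counts the eigenvalues below $1$ of the squared Dirac operator, acting on spinors of one chirality. There are three ingredients:
\begin{itemize}
\item If $\QD\ge0$, then the coordinate functions are first eigenfunctions. This is due to Zhao for closed surfaces and for $R=0$ (see \cite{Zh26} and its companion paper). We reprove it and extend it to all caps.
\item On an embedded surface, the negative directions of $\QD$ come in pairs.
\item Negative directions of $\QD$ produce area-decreasing deformations, \emph{in addition} to the five (or four) that are always present.
\end{itemize}
The last ingredient is the main new point, and it holds for immersions.

\begin{theorem}\label{thm:compare}
Let $\Sigma$ be a compact, connected, orientable, immersed minimal surface which is not totally geodesic. Let $\QA$ be its second variation of area.
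\begin{enumerate}[(a)]
\item If $\Sigma\looparrowright\mathbb S^3$ is closed, then $\ind(\QA)\ge 5+2\ind(\QD)$.
\item If $\Sigma$ is a FBMS in $B_R$, $R\in[0,\frac\pi2]$, then $\ind(\QA)\ge4+\ind(\QD)$.
\end{enumerate}
\end{theorem}

The identity behind this comparison is similar in spirit to the energy--area identity of Ejiri--Micallef \cite{EM08}, as used in \cite{Ca26}. Testing $\QA$ with components in a global frame goes back to Ros \cite{Ro06}. We obtain two consequences for uniqueness problems.

\begin{corollary}\label{cor:unique}\leavevmode
\begin{enumerate}[(a)]
\item No closed, connected, orientable, immersed minimal surface in $\mathbb S^3$ has index $6$.
\item A closed embedded minimal surface in $\mathbb S^3$ of genus two and index at most $8$ has area at most $8\pi$. It is invariant under the rotation by $\pi$ about a great circle, and this rotation induces its hyperelliptic involution.
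\end{enumerate}
\end{corollary}

Part (a) removes the embeddedness hypothesis from Carlotto's theorem, for orientable surfaces.

\begin{remark}
These results fall short of a classification. We do not prove Carlotto's conjecture \cite{Ca26} that $\xi_{2,1}$ is the only embedded example of index $7$. Theorem \ref{thm:closed} and his genus bound reduce it to surfaces of genus two or three that are embedded by first eigenfunctions. Nor do we decide whether the critical catenoid is the only FBMS of index $4$ in the ball.

For comparison with Theorem \ref{thm:closed}, one of the double covers of the Clifford torus has index $9$ and $\lambda_1=1$.
\end{remark}

\subsection{Overview of the paper}
Section \ref{sec:prelim} fixes notation and defines $\QD$. Section \ref{sec:identity} contains the main identity and the proof of Theorem \ref{thm:compare}. In Section \ref{sec:eigen} we pass from $\QD$ to the first eigenvalue. The remaining statements are deduced in Section \ref{sec:unique}.

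\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $x$ is a minimal immersion of a compact, connected, oriented surface $\Sigma$ into $\mathbb S^3\subset\mathbb R^4$ (where we set $\kappa=1$) or into $\mathbb R^3$ (where $\kappa=0$). The unit normal is $\nu$, the second fundamental form is $A(X,Y)=\langle\bar\nabla_X\nu,Y\rangle$, and the Gauss curvature is $K$. We write $\|\cdot\|$ for the norm of $L^2(\Sigma)$.

For a FBMS, $\eta$ is the outer conormal and $(\eta,\tau)$ is a positive orthonormal frame along $\pr\Sigma$. We put $q=\cot R$ if $R>0$, and $q=1$ if $R=0$. Then $\nabla_\tau\eta=q\tau$. If $R>0$, we let $x_0,\nu_0$ be the components of $x,\nu$ along the centre of $B_R$, and abbreviate $C=\cos R$, $S=\sin R$. Along $\pr\Sigma$,
\begin{equation}\label{eq:bdry}
x_0=C,\qquad \nu_0=0,\qquad \nabla x_0=-S\eta .
\end{equation}

\subsection{Variational problems}\label{sec:forms}
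The index form and the modified Dirichlet form are
\begin{align*}
\QA(u)&=\int_\Sigma\big(|\nabla u|^2-(|A|^2+2\kappa)|u|^2\big)-q\int_{\pr\Sigma}|u|^2,\\
\QS(u)&=\int_\Sigma\big(|\nabla u|^2-2\kappa|u|^2\big)-q\int_{\pr\Sigma}|u|^2 .
\end{align*}
The Morse index is $\ind(\QA)$. It is unchanged if we allow complex functions and count complex dimensions. Let $\mathcal E$ be the complex span of the eigenfunctions of $\QA$ with negative eigenvalue. Then $\QA\ge0$ on the $L^2$-orthogonal complement of $\mathcal E$.

\subsection{Weighted fields}
Give $\Sigma$ the spin structure induced by the immersion. A \emph{field of weight} $s\in\frac12\mathbb Z$ assigns a complex number to each spin lift of a positive orthonormal frame $(e_1,e_2)$. This number is multiplied by $e^{-is\theta}$ when the frame is rotated by $\theta$. Weights add under products and change sign under conjugation.

The operators $\pr_\pm=\nabla_{e_1}\pm i\nabla_{e_2}$ change the weight by $\pm1$. On fields of weight $s$ they satisfy
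\[
\overline{\pr_+\beta}=\pr_-\bar\beta,\qquad (\pr_-\pr_+-\pr_+\pr_-)\beta=2sK\beta .
\]
On functions, $\pr_+\pr_-=\Delta$.

Along $\pr\Sigma$ we always evaluate fields in the frame $(\eta,\tau)$; for half-integer weights this is defined up to a common sign. A dot denotes the arclength derivative of the resulting function, so that $\nabla_\tau\beta=\dot\beta+isq\beta$. Stokes' theorem reads $\int_\Sigma\pr_\pm\beta=\int_{\pr\Sigma}\beta$ for $\beta$ of weight $\mp1$. Integrating by parts, for $\beta$ of weight $s$ we get
\begin{equation}\label{eq:weitz}
\tfrac12\|\pr_+\beta\|^2-\tfrac12\|\pr_-\beta\|^2=-s\int_\Sigma K|\beta|^2-\int_{\pr\Sigma}\big(sq|\beta|^2+\im(\bar\beta\dot\beta)\big).
\end{equation}

The field $a=A_{11}+iA_{12}$ has weight $2$, and $|A|^2=2|a|^2$. The structure equations are
\begin{equation}\label{eq:structure}
\begin{gathered}
\pr_+\nu=a\,\pr_-x,\qquad \pr_+\pr_+x=-2a\nu,\qquad \pr_+\pr_-x=-2\kappa x,\\
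\pr_-a=0,\qquad K=\kappa-|a|^2 .
\end{gathered}
\end{equation}

\subsection{Killing frames}
Let $\varepsilon\in i\mathbb R$ satisfy $\varepsilon^2=-\kappa$. An \emph{$\varepsilon$-Killing pair} consists of fields $(p,m)$ of weights $(\frac12,-\frac12)$ such that
\begin{equation}\label{eq:killing}
\pr_+p=am,\qquad\pr_-p=\varepsilon m,\qquad\pr_+m=\varepsilon p,\qquad\pr_-m=-\bar ap .
\end{equation}
These are the restrictions to $\Sigma$ of Killing spinors on $\mathbb S^3$, or of parallel spinors on $\mathbb R^3$, and \eqref{eq:killing} is the spinorial Gauss formula (see \cite{Ba98}). Concretely, $2p\bar m=\langle V,e_1+ie_2\rangle$ and $|p|^2-|m|^2=\langle V,\nu\rangle$ for a Hopf field, or a constant field, $V$.

For each $\varepsilon$ the Killing pairs form a complex plane. A \emph{Killing frame} is a basis $(p_j,m_j)$, $j=1,2$, of this plane which is orthonormal in $\mathbb C^2$ at every point. The antilinear map $J(p,m)=(-\bar m,\bar p)$ takes Killing frames to Killing frames.

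We fix a Killing frame with $\varepsilon=i\sqrt\kappa$. When $\kappa=1$, we set
\begin{equation}\label{eq:prime}
p'=(x_0+i\nu_0)p+i(\pr_+x_0)m,\qquad m'=(x_0-i\nu_0)m+i(\pr_-x_0)p ,
\end{equation}
where in the closed case $x_0$ is any coordinate. By \eqref{eq:structure}, this transformation takes $i$-Killing pairs to $(-i)$-Killing pairs. It is pointwise unitary and commutes with $J$. By \eqref{eq:bdry},
\begin{equation}\label{eq:prime-bdry}
p'=Cp-iSm,\qquad m'=Cm-iSp\qquad\text{on }\pr\Sigma .
\end{equation}

\subsection{The Dirac form}

\begin{definition}\label{def:QD}
For fields $\varphi$ of weight $-\frac12$ which are real along $\pr\Sigma$, let
\[
\QD(\varphi)=\|\pr_+\varphi\|^2-\kappa\|\varphi\|^2-q\int_{\pr\Sigma}\varphi^2 .
\]
We count $\ind(\QD)$ over $\mathbb C$ if $\Sigma$ is closed, and over $\mathbb R$ otherwise.
\end{definition}

Suppose that $\pr\Sigma\neq\emptyset$. Then $\pr_+$, with this boundary condition, is an elliptic Riemann--Hilbert problem. If $\varphi$ is in its kernel, then $\int_{\pr\Sigma}\varphi^2=\int_\Sigma\pr_+(\varphi^2)=0$, so $\varphi\equiv0$. The cokernel consists of fields $\psi$ with $\pr_-\psi=0$ and $\re\psi|_{\pr\Sigma}=0$, and it vanishes for the same reason. Hence the problem is uniquely solvable, and $\|\pr_+\varphi\|$ controls the $H^1$ norm of $\varphi$.

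\begin{lemma}\label{lem:parity}
If $\Sigma$ is closed and embedded, or if $\Sigma$ is a FBMS, then $\ind(\QD)\ne1$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be closed. Then $\ind(\QD)$ counts the eigenvalues $\mu<1$ of $-\pr_-\pr_+$. On an eigenspace with $\mu>0$, the antilinear map $\varphi\mapsto\overline{\pr_+\varphi}$ has square $-\mu$. Such an eigenspace therefore has even dimension. The parity of $\dim\ker\pr_+$ is a spin bordism invariant \cite{At71}. It is even here, because an embedded surface bounds a domain in $\mathbb S^3$.

Now let $\Sigma$ be a FBMS with $\ind(\QD)\ge1$. The minimum $\mu$ of $\|\pr_+\varphi\|^2/(\kappa\|\varphi\|^2+q\int_{\pr\Sigma}\varphi^2)$ lies in $(0,1)$. The minimisers are the nonzero solutions of
\[
\pr_-\pr_+\varphi=-\mu\kappa\varphi\ \text{ on }\Sigma,\qquad \im\varphi=0,\quad\re\pr_+\varphi=\mu q\varphi\ \text{ on }\pr\Sigma .
\]
For such a solution put $\tilde\varphi=i(\overline{\pr_+\varphi}-\mu q\varphi)$. Then $\pr_+\tilde\varphi=-i\mu(\kappa\bar\varphi+q\,\pr_+\varphi)$, and $\tilde\varphi=\im\pr_+\varphi$ on $\pr\Sigma$. It follows that $\tilde\varphi$ solves the same problem. The real-linear map $\varphi\mapsto\tilde\varphi$ has square $-(\mu\kappa+\mu^2q^2)<0$. So the solution space has dimension at least two, and $\QD$ is negative definite on it.
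\end{proof}

\section{The Dirac form and the Morse index}\label{sec:identity}

\subsection{The main identity}
Given an $\varepsilon$-Killing frame, any two fields $\varphi_1,\varphi_2$ of weight $-\frac12$ can be written uniquely as
\begin{equation}\label{eq:decomp}
\varphi_j=Fm_j+\alpha p_j,\qquad j=1,2 .
\end{equation}
Here $F=\sum_j\varphi_j\bar m_j$ is a function and $\alpha=\sum_j\varphi_j\bar p_j$ has weight $-1$. By \eqref{eq:killing},
\begin{equation}\label{eq:dphi}
\pr_+\varphi_j=(\pr_+F+a\alpha)\,m_j+(\pr_+\alpha+\varepsilon F)\,p_j .
\end{equation}

\begin{proposition}\label{prop:identity}
With no boundary condition on the $\varphi_j$, we have
\begin{multline*}
\sum_j\big(\|\pr_+\varphi_j\|^2-\kappa\|\varphi_j\|^2\big)=\int_\Sigma\big(|\nabla F|^2-(|A|^2+2\kappa)|F|^2\big)+\mathcal R(F,\alpha)\\
+\int_{\pr\Sigma}\Big(q|\alpha|^2+2\re(a\alpha\bar F)-\im(\bar F\dot F+\bar\alpha\dot\alpha)\Big),
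\end{multline*}
where
\[
\mathcal R(F,\alpha)=\tfrac12\|\pr_-\alpha-2\bar aF\|^2+\tfrac12\|\pr_+\alpha+2\varepsilon F\|^2 .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:dphi} and $K=\kappa-|a|^2$, the left hand side equals
\[
\|\pr_+F\|^2+\|\pr_+\alpha\|^2-\int_\Sigma K|\alpha|^2+2\re\int_\Sigma\big(a\alpha\,\pr_-\bar F+\overline{\varepsilon F}\,\pr_+\alpha\big).
\]
Formula \eqref{eq:weitz}, with $s=0$ and with $s=-1$, gives
\begin{align*}
\|\pr_+F\|^2&=\|\nabla F\|^2-\int_{\pr\Sigma}\im(\bar F\dot F),\\
\|\pr_+\alpha\|^2-\int_\Sigma K|\alpha|^2&=\tfrac12\|\pr_+\alpha\|^2+\tfrac12\|\pr_-\alpha\|^2+\int_{\pr\Sigma}\big(q|\alpha|^2-\im(\bar\alpha\dot\alpha)\big).
\end{align*}
Since $\pr_-a=0$, we also have
\[
\int_\Sigma a\alpha\,\pr_-\bar F=\int_{\pr\Sigma}a\alpha\bar F-\int_\Sigma a\bar F\,\pr_-\alpha .
\]
Completing the two squares subtracts $2\int_\Sigma(|a|^2+\kappa)|F|^2$, which is exactly the potential of the stability operator.
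\end{proof}

We will need to know when the second square vanishes. By \eqref{eq:dphi},
\begin{equation}\label{eq:square}
\pr_+\alpha+2\varepsilon F=\sum_j\big(\bar p_j\,\pr_+\varphi_j+\varepsilon\bar m_j\varphi_j\big).
\end{equation}

\begin{lemma}\label{lem:rigid}
Suppose that $\Sigma$ is not totally geodesic and that \eqref{eq:square} vanishes identically. Let $c,d$ be constant $2\times2$ complex matrices.
\begin{enumerate}[(i)]
\item If $\varepsilon=i$ and $\varphi_j=\sum_l(c_{jl}m_l+d_{jl}m_l')$, then $d=0$ and $\tr c=0$.
\item If $\varepsilon=0$ and $\pr_+\varphi_j=\sum_ld_{jl}p_l$, then $d=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work on an open set where $a\neq0$.

For (i), write $[m'\bar p]=\sum_{j,l}d_{jl}m_l'\bar p_j$, and similarly for the other three products. Put $w=[m'\bar m]-[p'\bar p]$. The hypothesis says that $\tr c+w=0$. From \eqref{eq:killing} we compute
\begin{gather*}
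\pr_+w=-2a[m'\bar p],\qquad\pr_-w=-2\bar a[p'\bar m],\\
\pr_+[m'\bar p]=-i\big([m'\bar m]+[p'\bar p]\big),\qquad\pr_-[m'\bar p]=\bar aw .
\end{gather*}
As $w$ is constant, the first line gives $[m'\bar p]=[p'\bar m]=0$. The second line then gives $[m'\bar m]=[p'\bar p]=0$. These four numbers are the entries of $d$ with respect to two unitary frames. Hence $d=0$, and so $\tr c=0$.

For (ii), use the same notation without primes. The hypothesis is $[p\bar p]=0$, and we have
\[
\pr_+[p\bar p]=a[m\bar p],\qquad\pr_-[p\bar p]=\bar a[p\bar m],\qquad\pr_-[m\bar p]=\bar a\big([m\bar m]-[p\bar p]\big).
\]
Again all four entries vanish.
\end{proof}

\subsection{Closed surfaces}

\begin{proof}[Proof of Theorem \ref{thm:compare}(a)]
By \eqref{eq:killing}, the fields $m_1,m_2,m_1',m_2'$ solve $\pr_-\pr_+\varphi=-\varphi$. They therefore span a subspace $\mathcal N_0$ of $\ker\QD$. They are linearly independent. Indeed, Lemma \ref{lem:rigid}(i) with $\varphi_1=\varphi_2=0$ removes the $m_l'$ from any relation, and a relation among the $m_l$ gives the same relation among the $p_l$ after applying $\pr_+$.

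Let $\mathcal N_-$ be a subspace of dimension $n=\ind(\QD)$ on which $\QD$ is negative definite, and set $\mathcal N=\mathcal N_-\oplus\mathcal N_0$. Consider the linear map
\[
\mathcal N\times\mathcal N\to\mathcal E
\]
which sends $(\varphi_1,\varphi_2)$ to the $L^2$-projection of the function $F$ in \eqref{eq:decomp}. If $(\varphi_1,\varphi_2)$ is in its kernel, then $\QA(F)\ge0$. Proposition \ref{prop:identity} now gives
\[
0\ge\QD(\varphi_1)+\QD(\varphi_2)=\QA(F)+\mathcal R(F,\alpha)\ge0 .
\]
Thus $\varphi_1,\varphi_2\in\mathcal N_0$ and $\mathcal R=0$. By Lemma \ref{lem:rigid}(i), the kernel has dimension at most $3$. Therefore
\[
\ind(\QA)=\dim\mathcal E\ge2(n+4)-3=2n+5. \qedhere
\]
\end{proof}

\subsection{Free boundary surfaces}
The boundary terms in Proposition \ref{prop:identity} have no sign. We cancel them by using both chiralities. Consider pairs $\Phi=(\psi,\varphi)$ of weights $(\frac12,-\frac12)$ with $\psi=\varphi$ on $\pr\Sigma$, and the Hermitian form
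\[
\widehat Q(\Phi)=\|\pr_-\psi\|^2+\|\pr_+\varphi\|^2-\kappa\big(\|\psi\|^2+\|\varphi\|^2\big)-2q\int_{\pr\Sigma}|\varphi|^2 .
\]
Each such pair can be written as $(\bar\phi+i\bar\chi,\phi+i\chi)$ with $\phi,\chi$ real on $\pr\Sigma$. Then $\widehat Q(\Phi)=2\QD(\phi)+2\QD(\chi)$. Hence the complex index of $\widehat Q$ equals $\ind(\QD)$.

Given two pairs $\Phi_j=(\psi_j,\varphi_j)$, let $(F,\alpha)$ be the coefficients of the $\varphi_j$ in the frame $(p_j,m_j)$. Let $(G,\beta)$ be the coefficients of the $\bar\psi_j$ in the frame $J(p_j,m_j)$, so that $\psi_j=\bar Gp_j-\bar\beta m_j$.

\begin{corollary}\label{cor:identity}
$\widehat Q(\Phi_1)+\widehat Q(\Phi_2)=\QA(F)+\QA(G)+\mathcal R(F,\alpha)+\mathcal R(G,\beta)$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:identity} to the $\varphi_j$ and to the $\bar\psi_j$, and add. On $\pr\Sigma$ we have $G=\bar\alpha$ and $\beta=-\bar F$. So the boundary terms containing $a$ or a derivative cancel, and $q(|F|^2+|G|^2)$ remains. The boundary term of $\widehat Q$ contributes $-2q(|F|^2+|G|^2)$. The sum is the boundary term of $\QA(F)+\QA(G)$.
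\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compare}(b)]
Integrating by parts, $\Phi$ lies in $\ker\widehat Q$ if
\begin{equation}\label{eq:ker}
\pr_+\pr_-\psi=-\kappa\psi,\qquad\pr_-\pr_+\varphi=-\kappa\varphi,\qquad(\pr_-\psi+\pr_+\varphi-2q\varphi)|_{\pr\Sigma}=0 .
\end{equation}
We first find four solutions. For a Killing pair $(p,m)$ with $\varepsilon=i\sqrt\kappa$, define
\begin{align*}
\varphi^\sharp&=\tfrac iS(m'-Cm), & \psi^\sharp&=\tfrac iS(p'-Cp) &&\text{if }R>0,\\
\varphi^\sharp&=\bar\xi p-\varsigma m, & \psi^\sharp&=\xi m+\varsigma p &&\text{if }R=0 .
\end{align*}
Here $\xi=\langle x,\pr_+x\rangle$ and $\varsigma=\langle x,\nu\rangle$. For $R=0$ these satisfy
\begin{equation}\label{eq:xi}
\pr_+\bar\xi=2,\qquad\pr_+\xi=-2a\varsigma,\qquad\pr_+\varsigma=a\bar\xi,\qquad(\xi,\varsigma)|_{\pr\Sigma}=(1,0).
\end{equation}
In both cases $\varphi^\sharp=p$ and $\psi^\sharp=m$ on $\pr\Sigma$. Moreover,
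\begin{align*}
\pr_+\varphi^\sharp&=(p'+Cp)/S, & \pr_-\psi^\sharp&=(m'+Cm)/S &&\text{if }R>0,\\
\pr_+\varphi^\sharp&=2p, & \pr_-\psi^\sharp&=2m &&\text{if }R=0 .
\end{align*}
Together with \eqref{eq:killing} and \eqref{eq:prime-bdry}, this shows that $(p,\varphi^\sharp)$ and $(\psi^\sharp,m)$ solve \eqref{eq:ker}. (For $R=0$ these solutions appear in \cite[Lemma 3.4]{Zh26}.) Let $\mathcal N_0$ be their span.

Suppose that
\[
\Phi_j=\sum_l\big(d_{jl}(p_l,\varphi_l^\sharp)+\tilde d_{jl}(\psi_l^\sharp,m_l)\big)
\]
and $\mathcal R(F,\alpha)=\mathcal R(G,\beta)=0$. Lemma \ref{lem:rigid} applied to the $\varphi_j$ gives $d=0$. Applied to the $\bar\psi_j$ in the frame $J(p_j,m_j)$, it gives $\tilde d=0$. In particular $\dim\mathcal N_0=4$.

Let $\mathcal N_-$ be a subspace of dimension $n=\ind(\QD)$ on which $\widehat Q$ is negative definite, and set $\mathcal N=\mathcal N_-\oplus\mathcal N_0$. Map $\mathcal N\times\mathcal N$ to $\mathcal E\times\mathcal E$ by projecting $(F,G)$. By Corollary \ref{cor:identity}, an element of the kernel lies in $\mathcal N_0\times\mathcal N_0$ and makes both $\mathcal R$ terms vanish. We have just seen that such an element is zero. Therefore $2\ind(\QA)\ge2(n+4)$.
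\end{proof}

\section{The Dirac form and the first eigenvalue}\label{sec:eigen}

In this section we assume that $\QD\ge0$. The construction of test spinors follows Zhao \cite{Zh26}, and Propositions \ref{prop:closed} and \ref{prop:ball} are his results. We include short proofs, since the new case of caps builds on them.

\subsection{Test spinors}
Let $\mathcal H$ be the finite-dimensional space of fields $h$ of weight $-1$ with $\pr_+h=0$ and $\re h|_{\pr\Sigma}=0$. Call $(f,h,F)$ an \emph{admissible triple} if $f$ is a smooth real function, $h\in\mathcal H$, and the complex function $F=u+ib$ solves
\begin{equation}\label{eq:triple}
\pr_+F=-a\alpha,\qquad b|_{\pr\Sigma}=0,\qquad\text{where }\alpha=\pr_-f+h .
\end{equation}
For such a triple,
\[
\pr_+\alpha=\Delta f,\qquad\|\alpha\|^2=\|\nabla f\|^2+\|h\|^2,\qquad\re\alpha|_{\pr\Sigma}=\pr_\eta f .
\]

\begin{lemma}\label{lem:solve}
Suppose that every admissible triple with $f=0$ has $h=0$. Then every $f$ belongs to an admissible triple.
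\end{lemma}

\begin{proof}
By the Fredholm alternative, \eqref{eq:triple} is solvable exactly when $\re\int_\Sigma a\alpha\tilde h=0$ for all $\tilde h\in\mathcal H$. The hypothesis says that the real bilinear form $\re\int_\Sigma ah\tilde h$ on $\mathcal H$ is nondegenerate. So $h$ can be chosen to meet these conditions.
\end{proof}

Let $\kappa=1$. For an admissible triple and an $i$-Killing pair $\chi=(p,m)$, define
\[
M^+(\chi)=(F-if)m+\alpha p,\qquad M^-(\chi)=(F+if)m'+\alpha p' .
\]
Put $g=\Delta f+f$ and $E=\Delta f+2f$. By \eqref{eq:dphi},
\begin{equation}\label{eq:dM}
\pr_+M^+=-i(\pr_+f)m+(g+iF)p,\qquad\pr_+M^-=i(\pr_+f)m'+(g-iF)p' .
\end{equation}
Write $M_j^\pm$ for the values on the fixed Killing frame. Then
\begin{equation}\label{eq:Ipm}
I^\pm:=\sum_j\big(\|\pr_+M_j^\pm\|^2-\|M_j^\pm\|^2\big)=\int_\Sigma\big(E\,\Delta f-|h|^2\mp2b\,\Delta f\big).
\end{equation}

\subsection{Closed surfaces and the Euclidean ball}

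\begin{proposition}[Zhao]\label{prop:closed}
If $\Sigma\looparrowright\mathbb S^3$ is closed and $\QD\ge0$, then $\lambda_1=2$ and the first eigenspace is spanned by the coordinate functions.
\end{proposition}

\begin{proof}
We may assume that $\Sigma$ is not totally geodesic. Since $I^\pm\ge0$, formula \eqref{eq:Ipm} gives $\|h\|^2\le\int_\Sigma E\,\Delta f$. So Lemma \ref{lem:solve} applies. If $\Delta f=-\lambda f$, we obtain $\|h\|^2\le\lambda(\lambda-2)\|f\|^2$. Hence there are no eigenvalues in $(0,2)$.

If $\lambda=2$, then $h=0$ and $I^\pm=0$, so $\pr_-\pr_+M_j^+=-M_j^+$. Comparing coefficients of $p_j$ gives $\pr_-F=-\bar a\,\pr_+f$. With \eqref{eq:triple}, this says that $dF=-A(\nabla f,\cdot)$. By the Codazzi equation, $\nabla^2f$ then commutes with $A$.

Away from the finitely many umbilic points we can therefore write $\nabla^2f+f\,\mathrm{Id}=-vA$. Taking the divergence gives $|a|^2\nabla f=A\nabla v$, that is, $\nabla v=A\nabla f$. These equations say that the vector $V=\nabla f+fx+v\nu\in\mathbb R^4$ is constant. Thus $f=\langle V,x\rangle$.
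\end{proof}

For FBMS we use $\QD\ge0$ in a dual form, which has no boundary condition. Let $\varphi$ be any field of weight $-\frac12$, and solve $\pr_+\phi=\bar\varphi$ with $\phi$ real on $\pr\Sigma$. Then
\[
\|\varphi\|^2=-\re\int_\Sigma\phi\,\pr_+\varphi+\int_{\pr\Sigma}\phi\re\varphi,\qquad\kappa\|\phi\|^2+q\int_{\pr\Sigma}\phi^2\le\|\varphi\|^2 .
\]
The Cauchy--Schwarz inequality gives
\begin{align}
\|\pr_+\varphi\|^2-\|\varphi\|^2+\tan R\int_{\pr\Sigma}(\re\varphi)^2&\ge0&&\text{if }0<R<\tfrac\pi2,\label{eq:dual}\\
\int_{\pr\Sigma}(\re\varphi)^2-\|\varphi\|^2&\ge0&&\text{if }R=0\text{ and }\pr_+\varphi=0 .\label{eq:dual0}
\end{align}
For $R=\frac\pi2$, inequality \eqref{eq:dual} holds without the last term whenever $\re\varphi|_{\pr\Sigma}=0$, because it then reads $\QD(i\varphi)\ge0$.

\begin{proposition}[Zhao]\label{prop:ball}
If $\Sigma$ is a FBMS in the unit ball and $\QD\ge0$, then $\ind(\QS)=1$.
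\end{proposition}

\begin{proof}
Take an admissible triple with $f$ harmonic. The fields $\varphi_j=Fm_j+\alpha p_j$ satisfy $\pr_+\varphi_j=0$. By \eqref{eq:xi},
\[
\pr_+(\bar\xi F^2+2\varsigma F\alpha-\xi\alpha^2)=2F^2,
\]
and so $2\int_\Sigma F^2=\int_{\pr\Sigma}(F^2-\alpha^2)$. Apply \eqref{eq:dual0} to $\varphi_j$ and $i\varphi_j$, and use the real part of this identity:
\begin{align*}
0&\le\int_{\pr\Sigma}\big(|F|^2+|\alpha|^2\big)-2\|F\|^2-2\|\alpha\|^2\\
&=2\int_{\pr\Sigma}(\pr_\eta f)^2-2\|\nabla f\|^2-2\|h\|^2-4\|b\|^2 .
\end{align*}
Thus Lemma \ref{lem:solve} applies. Every Steklov eigenvalue $\sigma$ then satisfies $\sigma^2\ge\sigma$, so none lies in $(0,1)$.
\end{proof}

\subsection{Spherical caps}

\begin{lemma}\label{lem:gap}
Let $R\in(0,\frac\pi2]$, and let $\Sigma$ be a FBMS contained in $B_R$ with $\QD\ge0$. For a smooth real function $f$, put $E=\Delta f+2f$ and $N=\pr_\eta f-qf$. Then
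\begin{equation}\label{eq:gap}
0\le2\QS(f)+\int_\Sigma\Big(2-\frac{S^2}{1+Cx_0}\Big)E^2+(1+C^2)\tan R\int_{\pr\Sigma}N^2 .
\end{equation}
If $R=\frac\pi2$, we require $\pr_\eta f=0$ and omit the last term.
\end{lemma}

\begin{proof}
Take an admissible triple. We test \eqref{eq:dual} with
\[
\varphi(\chi)=M^+(\chi)+C\,M^-(\chi)+iS\,M^-(J\chi),
\]
and sum over the four pairs $\chi=(p_j,m_j)$ and $\chi=i(p_j,m_j)$. When $R=\frac\pi2$, every term containing $\tan R$ is to be omitted.

\textbf{Step 1: the sum.} The first two terms of $\varphi(\chi)$ are complex-linear in $\chi$ and the third is antilinear. So the cross terms involving the third cancel in the sum. The interior contribution is therefore $2(I^++I^-)+4CX$, where
\[
X=\re\sum_j\int_\Sigma\big(\pr_+M_j^+\,\overline{\pr_+M_j^-}-M_j^+\overline{M_j^-}\big).
\]
On $\pr\Sigma$ we have $F=u$. Using \eqref{eq:prime-bdry}, we find that $\re\varphi(\chi)=\re(k_1m+k_2p)$ with
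\[
k_1=2C(Cu+S\im\alpha),\qquad k_2=2\re\alpha+2iC(C\im\alpha-Su).
\]
The sum of the four values of $(\re\varphi)^2$ is $|k_1|^2+|k_2|^2$. Note that $k_1=k_2=0$ when $R=\frac\pi2$. Dividing by $4$ and using \eqref{eq:Ipm}, we get
\begin{multline}\label{eq:step1}
0\le\int_\Sigma\big(E^2-2fE-|h|^2\big)+CX\\
+\int_{\pr\Sigma}\Big(\tan R\,(\pr_\eta f)^2+SC\big(u^2+(\im\alpha)^2\big)\Big).
\end{multline}

\textbf{Step 2: the cross term.} By \eqref{eq:prime},
\begin{gather*}
\sum_jm_j\bar m_j'=x_0+i\nu_0,\qquad\sum_jp_j\bar p_j'=x_0-i\nu_0,\\
\sum_jm_j\bar p_j'=-i\pr_-x_0,\qquad\sum_jp_j\bar m_j'=-i\pr_+x_0 .
\end{gather*}
Inserting these and \eqref{eq:dM} into the definition of $X$ gives
\begin{multline*}
X=\int_\Sigma\Big(x_0\big(g^2+f^2-|\nabla f|^2-|\alpha|^2-2|F|^2\big)+2\nu_0u\,\Delta f\\
-2g\langle\nabla f,\nabla x_0\rangle+2f\re(\alpha\,\pr_+x_0)\Big).
\end{multline*}
To remove $u$, we use \eqref{eq:structure} and \eqref{eq:triple}, which give
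\[
\pr_+\big(F^2\pr_-x_0+2\nu_0F\alpha-\alpha^2\pr_+x_0\big)=-2x_0F^2+2\nu_0F\Delta f-2\alpha\,(\pr_+x_0)\Delta f .
\]
Integrating and taking real parts,
\begin{multline*}
\int_\Sigma\big(2\nu_0u\,\Delta f-2x_0|F|^2\big)=\int_\Sigma\big(2\Delta f\re(\alpha\,\pr_+x_0)-4x_0b^2\big)\\
+S\int_{\pr\Sigma}\big((\pr_\eta f)^2-u^2-(\im\alpha)^2\big).
\end{multline*}
Two more integrations by parts, using $\pr_+h=0$ and $\Delta x_0=-2x_0$, give
\begin{align*}
\int_\Sigma x_0|\alpha|^2&=\int_\Sigma\big(x_0|\nabla f|^2+x_0|h|^2-2f\re(h\,\pr_+x_0)\big),\\
\int_\Sigma x_0|\nabla f|^2&=\int_\Sigma x_0(f^2-fE)+\int_{\pr\Sigma}\big(Cf\,\pr_\eta f+\tfrac S2f^2\big).
\end{align*}
Since $g=E-f$, we arrive at
\begin{multline*}
X=\int_\Sigma\Big(x_0\big(E^2-|h|^2-4b^2\big)+2E\re(h\,\pr_+x_0)\Big)\\
+\int_{\pr\Sigma}\Big(S\big((\pr_\eta f)^2-u^2-(\im\alpha)^2-f^2\big)-2Cf\,\pr_\eta f\Big).
\end{multline*}

\textbf{Step 3: conclusion.} Substitute this into \eqref{eq:step1}. The boundary terms in $u$ and $\im\alpha$ cancel, and the remaining boundary integrand is
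\[
(1+C^2)\tan R\,(\pr_\eta f)^2-2C^2f\,\pr_\eta f-SCf^2=(1+C^2)\tan R\,N^2+2fN .
\]
We have $\QS(f)=-\int_\Sigma fE+\int_{\pr\Sigma}fN$. Also $Cx_0\ge0$, so the term in $b^2$ may be dropped. Hence
\begin{multline*}
0\le2\QS(f)+\int_\Sigma\Big((1+Cx_0)\big(E^2-|h|^2\big)+2CE\re(h\,\pr_+x_0)\Big)\\
+(1+C^2)\tan R\int_{\pr\Sigma}N^2 .
\end{multline*}
For $f=0$ this forces $h=0$. By Lemma \ref{lem:solve}, every $f$ therefore occurs in an admissible triple. Finally, maximise the integrand pointwise over $h$ and use $|\nabla x_0|^2\le1-x_0^2$. The coefficient of $E^2$ becomes at most
\[
1+Cx_0+\frac{C^2(1-x_0^2)}{1+Cx_0}=2-\frac{S^2}{1+Cx_0}. \qedhere
\]
\end{proof}

Inequality \eqref{eq:gap} excludes an interval of eigenvalues. To rule out the eigenvalues below that interval, we use the following Choi--Wang type estimate \cite[Proposition D.2]{NZ25}. Let $M$ be compact and orientable, with weakly convex boundary and $\mathrm{Ric}_M\ge k>0$. Then every embedded free boundary minimal hypersurface in $M$ has first nonzero Neumann eigenvalue at least $k/2$.

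\begin{proposition}\label{prop:cap}
Let $R\in(0,\frac\pi2]$, and let $\Sigma$ be an embedded FBMS contained in $B_R$ with $\QD\ge0$. Then $\ind(\QS)=1$.
\end{proposition}

\begin{proof}
Put $\|f\|_*^2=\|f\|^2+q\int_{\pr\Sigma}f^2$. Let $t$ be the second eigenvalue of the form $\|\nabla f\|^2-\|f\|^2$ relative to $\|f\|_*^2$. The estimate just quoted, with $k=2$, gives $t\ge0$. The difference of the two forms is $\QS$, and $\QS(1)<0$. So it suffices to prove that $t\ge1$.

Suppose that $t<1$. An eigenfunction $f$ satisfies $\Delta f=-(1+t)f$ and $\pr_\eta f=tqf$. Hence
\[
E=(1-t)f,\qquad N=-(1-t)qf,\qquad\QS(f)=-(1-t)\|f\|_*^2 .
\]
The coefficient of $E^2$ in \eqref{eq:gap} is strictly less than $2$, and $1+C^2\le2$. Therefore
\[
0<-2(1-t)\|f\|_*^2+2(1-t)^2\|f\|_*^2=-2t(1-t)\|f\|_*^2\le0,
\]
which is a contradiction.
\end{proof}

\section{First eigenvalues and uniqueness problems}\label{sec:unique}

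\begin{proof}[Proof of Theorems \ref{thm:closed} and \ref{thm:fb}]
Both statements are classical for totally geodesic surfaces, so assume that $\Sigma$ is not totally geodesic. Being embedded, $\Sigma$ is orientable, and in the closed case it is connected by Frankel's theorem.

In either theorem, the index bound and Theorem \ref{thm:compare} give $\ind(\QD)\le1$. By Lemma \ref{lem:parity}, $\QD\ge0$. The conclusions now follow from Propositions \ref{prop:closed}, \ref{prop:ball} and \ref{prop:cap}.
\end{proof}

For Corollary \ref{cor:unique} we use two theorems of Montiel and Ros \cite{MR86}. First, the Clifford torus is the only torus minimally immersed in $\mathbb S^3$ by first eigenfunctions. Second, on a closed surface of positive genus, each conformal class contains at most one metric that admits an isometric minimal immersion into a unit sphere by first eigenfunctions.

\begin{proof}[Proof of Corollary \ref{cor:unique}]
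(a) Suppose that the index is $6$. By \cite[Theorem 1.1]{Ca26}, a closed orientable minimal immersion of genus $\gamma\ge2$ has index at least $5+\lceil2\gamma/3\rceil\ge7$. Minimal spheres are totally geodesic \cite{Al66} and have index $1$. So $\Sigma$ is a torus. Theorem \ref{thm:compare}(a) gives $\QD\ge0$, and Proposition \ref{prop:closed} gives $\lambda_1=2$. Hence $\Sigma$ is the Clifford torus, whose index is $5$. This is a contradiction.

(b) By Theorem \ref{thm:closed}, $\lambda_1=2$. In genus two the Yang--Yau inequality \cite{YY80} gives $\lambda_1|\Sigma|\le16\pi$, so $|\Sigma|\le8\pi$.

Let $\iota$ be the hyperelliptic involution. The maps $x$ and $x\circ\iota$ are minimal immersions by first eigenfunctions, and their metrics are conformal. Hence $\iota$ is an isometry. In genus two $\iota$ fixes every holomorphic quadratic differential, so it preserves $A$. By Bonnet's theorem there is $\rho\in\mathrm{SO}(4)$ with $x\circ\iota=\rho x$ and $\nu\circ\iota=\rho\nu$.

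At a fixed point of $\iota$, the map $\rho$ fixes $x$ and $\nu$ and acts as $-1$ on the tangent plane. It is therefore the rotation by $\pi$ about the great circle normal to $\Sigma$ at that point.
\end{proof}

\begin{thebibliography}{CW24}

\bibitem[Al66]{Al66} F. J. Almgren, Jr., \emph{Some interior regularity theorems for minimal surfaces and an extension of Bernstein's theorem}, Ann. of Math. 84 (1966), 277--292.

\bibitem[At71]{At71} M. F. Atiyah, \emph{Riemann surfaces and spin structures}, Ann. Sci. \'Ecole Norm. Sup. 4 (1971), 47--62.

\bibitem[Ba98]{Ba98} C. B\"ar, \emph{Extrinsic bounds for eigenvalues of the Dirac operator}, Ann. Global Anal. Geom. 16 (1998), 573--596.

\bibitem[Br13]{Br13} S. Brendle, \emph{Embedded minimal tori in $S^3$ and the Lawson conjecture}, Acta Math. 211 (2013), 177--190.

\bibitem[Ca26]{Ca26} A. Carlotto, \emph{There exist no embedded index six minimal surfaces in the round three-sphere}, arXiv:2611.36543.

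\bibitem[CW24]{CW24} H. Chen and P. Wang, \emph{On the index of minimal hypersurfaces in $\mathbb S^{n+1}$ with $\lambda_1<n$}, arXiv:2405.10843.

\bibitem[CG26]{CG26} O. Chodosh and M. Gianocca, preprint (2026) on the first Steklov eigenvalue in genus zero; see the accounts in \cite{PZ26,Zh26}.

\bibitem[CS09]{CS09} J. Choe and M. Soret, \emph{First eigenvalue of symmetric minimal surfaces in $\mathbb S^3$}, Indiana Univ. Math. J. 58 (2009), 269--281.

\bibitem[De19]{De19} B. Devyver, \emph{Index of the critical catenoid}, arXiv:1609.02315.

\bibitem[EM08]{EM08} N. Ejiri and M. Micallef, \emph{Comparison between second variation of area and second variation of energy of a minimal surface}, Adv. Calc. Var. 1 (2008), 223--239.

\bibitem[FL14]{FL14} A. Fraser and M. Li, \emph{Compactness of the space of embedded minimal surfaces with free boundary in three-manifolds with nonnegative Ricci curvature and convex boundary}, J. Differential Geom. 96 (2014), 183--200.

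\bibitem[KW20]{KW20} N. Kapouleas and D. Wiygul, \emph{The index and nullity of the Lawson surfaces $\xi_{g,1}$}, Camb. J. Math. 8 (2020), 363--405.

\bibitem[KS26]{KS26} M. Karpukhin and M. B. Schulz, \emph{Index and nullity of minimal surfaces via representation theory}, arXiv:2610.03023.

\bibitem[KM24]{KM24} R. Kusner and P. McGrath, \emph{On Steklov eigenspaces for free boundary minimal surfaces in the unit ball}, Amer. J. Math. 146 (2024).

\bibitem[Me23]{Me23} V. Medvedev, \emph{On free boundary minimal submanifolds in geodesic balls in $\mathbb H^n$ and $\mathbb S^n_+$}, Math. Z. (2025).

\bibitem[MR86]{MR86} S. Montiel and A. Ros, \emph{Minimal immersions of surfaces by the first eigenfunctions and conformal area}, Invent. Math. 83 (1986), 153--166.

\bibitem[NZ25]{NZ25} K. Naff and J. J. Zhu, \emph{Free boundary and capillary minimal surfaces in spherical caps I: Low genus}, arXiv:2512.12877.

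\bibitem[PZ26]{PZ26} D. Parise and J. J. Zhu, \emph{Uniqueness of free boundary minimal annuli}, arXiv:2609.17512.

\bibitem[Ro06]{Ro06} A. Ros, \emph{One-sided complete stable minimal surfaces}, J. Differential Geom. 74 (2006), 69--92.

\bibitem[Tr20]{Tr20} H. Tran, \emph{Index characterization for free boundary minimal surfaces}, arXiv:1609.01651.

\bibitem[Ur90]{Ur90} F. Urbano, \emph{Minimal surfaces with low index in the three-dimensional sphere}, Proc. Amer. Math. Soc. 108 (1990), 989--992.

\bibitem[YY80]{YY80} P. C. Yang and S.-T. Yau, \emph{Eigenvalues of the Laplacian of compact Riemann surfaces and minimal submanifolds}, Ann. Scuola Norm. Sup. Pisa 7 (1980), 55--63.

\bibitem[Zh26]{Zh26} Y. Zhao, \emph{A spinorial proof of rigidity for free boundary minimal annuli}, arXiv:2612.35483. The closed case is in the author's companion paper, reference [25] there.

\bibitem[Zhu25]{Zhu25} J. J. Zhu, \emph{Free boundary and capillary minimal surfaces in spherical caps II: Low energy}, arXiv:2512.20857.

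\end{thebibliography}

\end{document}
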